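\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of sharp mixed norm extension]{A short proof of the sharp radial--angular mixed norm Fourier extension inequality on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best constant in Vega's extension inequality from $L^2(\mathbb S^{d-1})$ to $L^q_{\mathrm{rad}}L^2_{\mathrm{ang}}$ is determined by the largest of the moments
\[
I_{\nu,k}(q):=\int_0^\infty|J_{\nu+k}(r)|^q r^{2\nu+1-\nu q}\,dr,
\qquad \nu:=\frac d2-1.
\]
Xu recently proved that $k=0$ is the unique maximum for all $d\ge2$ and $2d/(d-1)<q<\infty$, and that the moments decrease strictly in $k$ when $d\ge3$. We give an elementary proof that treats all dimensions, degrees and exponents together. It rests on the two Bessel recurrences and one explicit auxiliary function, and needs no numerical estimate. It also yields the strict ordering for $d=2$, which was left open, and so identifies the optimal stability coefficient on the circle.
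\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $\sigma$ be surface measure on $\mathbb S^{d-1}$. For $f\in L^2(\mathbb S^{d-1})$ set
\[
\widehat{f\sigma}(x):=\int_{\mathbb S^{d-1}}e^{-ix\cdot\omega}f(\omega)\,d\sigma(\omega),
\]
and for a function $F$ on $\mathbb R^d$ set
\[
\|F\|_{L^q_{\mathrm{rad}}L^2_{\mathrm{ang}}}
:=\left(\int_0^\infty\|F(r\,\cdot)\|_{L^2(\mathbb S^{d-1})}^q\,r^{d-1}\,dr\right)^{1/q}.
\]
We call $q$ \emph{admissible} if $2d/(d-1)<q<\infty$. For such $q$, Vega \cite{Vega} proved that
\begin{equation}\label{eq:vega}
\|\widehat{f\sigma}\|_{L^q_{\mathrm{rad}}L^2_{\mathrm{ang}}}\le C_{d,q}\|f\|_2 .
\end{equation}
From now on $C_{d,q}$ denotes the smallest possible constant. Carneiro, Oliveira e Silva and Sousa \cite{COS} showed that $C_{d,q}=(2\pi)^{d/2}\max_kI_{\nu,k}(q)^{1/q}$, where
\[
I_{\nu,k}(q):=\int_0^\infty|J_{\nu+k}(r)|^q r^{2\nu+1-\nu q}\,dr,
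\qquad \nu:=\frac d2-1,\quad k=0,1,2,\ldots.
\]
They located the maximum at $k=0$ for even $q$ and for large $q$, extending the case $(d,q)=(2,6)$ due to Foschi and Oliveira e Silva \cite{FOS}. Ciccone and Sousa \cite{CS} widened the range of exponents for $d\le10$. The whole range was settled in \cite[Theorem~1.2]{Xu}.

\begin{theorem}[Xu]\label{thm:Xu}
For $d\ge2$ and admissible $q$, one has $I_{\nu,k}(q)<I_{\nu,0}(q)$ for all $k\ge1$. Hence $C_{d,q}=(2\pi)^{d/2}I_{\nu,0}(q)^{1/q}$, and only constants are extremal in \eqref{eq:vega}. If $d\ge3$, then $I_{\nu,k}(q)$ is strictly decreasing in $k$.
\end{theorem}

The proof in \cite{Xu}, the only one we know of, combines several arguments. For $d\ge3$, the degrees $0$ and $1$ are compared by reflection about the zeros of $J_\nu$. Higher degrees are compared by differentiating in the order and estimating the positive and negative parts numerically. For $d=2$, there are separate arguments for low and high degrees, the latter using the Hankel phase, and the range $q\ge6$ is quoted from \cite{CS}.

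We prove the following statement by a single argument. It contains Theorem~\ref{thm:Xu} and removes the restriction $d\ge3$ from its last assertion.

\begin{theorem}\label{thm:main}
For every integer $d\ge2$ and every admissible $q$,
\begin{equation}\label{eq:ordering}
I_{\nu,0}(q)>I_{\nu,1}(q)>I_{\nu,2}(q)>\cdots.
\end{equation}
Consequently
\[
C_{d,q}=(2\pi)^{d/2}
\left(\int_0^\infty|J_{d/2-1}(r)|^q r^{d-1-q(d/2-1)}\,dr\right)^{1/q},
\]
and a nonzero $f$ attains equality in \eqref{eq:vega} if and only if it is constant almost everywhere.
\end{theorem}

The pair $(u,v)=\sqrt r\,(J_{\nu+k},J_{\nu+k+1})$ solves a linear system with one variable coefficient $t$, a multiple of $1/r$. We write down a nonnegative function $H(u,v,t)$ whose derivative would be exactly $|u|^q-|v|^q$ if $t$ were constant. Two calculus inequalities, one for $t>1$ and one for $t<1$, then show that the integrand of $I_{\nu,k}(q)-I_{\nu,k+1}(q)$ dominates the derivative of a nonnegative function vanishing at the origin.

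Auxiliary functions of this kind are in the tradition of Sonin's method \cite[\S7.31]{Szego}. The idea of using a flux that is homogeneous of degree $q$ in two adjacent Bessel functions comes from \cite[Section~3]{Xu}, where it handles $k=0$ and, on the circle, $k\le2$. The new point is to let the flux depend on $t$; Remark~\ref{rem:flux} gives the precise relation. No result of \cite{Xu} is used in our proofs.

Let $P_k$ be the orthogonal projection onto the space $\mathcal H_k^d$ of spherical harmonics of degree $k$. The ordering \eqref{eq:ordering} has the following consequence.

\begin{theorem}\label{thm:stability}
For $d\ge2$, admissible $q$ and $f\in L^2(\mathbb S^{d-1})$,
\[
C_{d,q}^2\|f\|_2^2-\|\widehat{f\sigma}\|_{L^q_{\mathrm{rad}}L^2_{\mathrm{ang}}}^2
\ge(2\pi)^d\left[I_{\nu,0}(q)^{2/q}-I_{\nu,1}(q)^{2/q}\right]\|f-P_0f\|_2^2,
\]
with equality if and only if $f\in\mathcal H_0^d\cup\mathcal H_1^d$. In particular, the coefficient cannot be increased.
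\end{theorem}

For $d\ge3$ this is \cite[Theorem~1.3]{Xu}. For $d=2$ that theorem gives the coefficient in terms of $\max_{k\ge1}I_{0,k}(q)$, and the maximizing degree is left undetermined there.

Section~\ref{sec:prelim} recalls the reduction to Bessel moments. Sections~\ref{sec:main} and~\ref{sec:stability} prove Theorems~\ref{thm:main} and~\ref{thm:stability}, and Section~\ref{sec:technical} contains two routine convergence checks.

\section{Preliminaries}\label{sec:prelim}

We need only the following facts about Bessel functions \cite[Chapters~III and~VII]{Watson}. For fixed $\alpha\ge0$,
\begin{equation}\label{eq:recurrences}
J_\alpha'=\frac\alpha rJ_\alpha-J_{\alpha+1},
\qquad
J_{\alpha+1}'=J_\alpha-\frac{\alpha+1}rJ_{\alpha+1},
\end{equation}
and
\begin{equation}\label{eq:size}
J_\alpha(r)\sim\frac{(r/2)^\alpha}{\Gamma(\alpha+1)}\quad(r\to0^+),
\qquad
J_\alpha(r)=O(r^{-1/2})\quad(r\to\infty).
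\end{equation}

The passage from \eqref{eq:vega} to the moments is due to \cite{COS}; we include it in the form used in \cite{Xu}. For fixed $r>0$, the map $f\mapsto\widehat{f\sigma}(r\,\cdot)$ is bounded on $L^2(\mathbb S^{d-1})$. It acts on $\mathcal H_k^d$ as multiplication by $(2\pi)^{d/2}(-i)^kr^{-\nu}J_{\nu+k}(r)$; see \cite[Chapter~IV, Theorem~3.10]{SW}. Write
\[
a_k:=\|P_kf\|_2^2,\qquad
\phi_k(r):=r^{-2\nu}J_{\nu+k}(r)^2,\qquad
\lambda_k:=I_{\nu,k}(q)^{2/q}.
\]
Then $\lambda_k$ is the norm of $\phi_k$ in $L^{q/2}(r^{d-1}dr)$. By Parseval's identity on the sphere and Minkowski's inequality,
\begin{equation}\label{eq:modal}
\|\widehat{f\sigma}\|_{L^q_{\mathrm{rad}}L^2_{\mathrm{ang}}}^2
=(2\pi)^d\Bigl\|\sum_{k\ge0}a_k\phi_k\Bigr\|_{L^{q/2}(r^{d-1}dr)}
\le(2\pi)^d\sum_{k\ge0}a_k\lambda_k,
\end{equation}
with equality if at most one $a_k$ is nonzero.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

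Fix $d\ge2$, an admissible $q$ and an integer $k\ge0$. Note that $q>2$. Put
\[
\gamma:=(d-1)\Bigl(\frac q2-1\Bigr),
\qquad\text{so that}\qquad
2\nu+1-\nu q=\frac q2-\gamma.
\]
Admissibility says that $\gamma>1$, and $d\ge2$ gives $\gamma\ge q/2-1$. Therefore
\begin{equation}\label{eq:gamma}
\gamma>\frac23+\frac13\Bigl(\frac q2-1\Bigr)=\frac{q+2}6,
\qquad\text{and}\qquad
\gamma\ge\frac{q+2}4\quad\text{if }q\ge6.
\end{equation}
Next put
\[
\kappa:=\nu+k+\frac12,\qquad t=t(r):=\frac\kappa r,\qquad
u(r):=\sqrt r\,J_{\nu+k}(r),\qquad v(r):=\sqrt r\,J_{\nu+k+1}(r).
\]
The recurrences \eqref{eq:recurrences} become
\begin{equation}\label{eq:system}
u'=tu-v,\qquad v'=u-tv,
\end{equation}
and the difference whose sign we want is
\begin{equation}\label{eq:difference}
I_{\nu,k}(q)-I_{\nu,k+1}(q)
=\kappa^{-\gamma}\int_0^\infty t^\gamma\bigl(|u|^q-|v|^q\bigr)\,dr.
\end{equation}

For $x,y\in\mathbb R$ and $t\ge0$ define
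\begin{equation}\label{eq:H}
H(x,y,t):=\int_0^\infty\frac{|x+sy|^q}{(1+2ts+s^2)^{q/2+1}}\,ds\ge0.
\end{equation}
This function is $C^1$, and its first derivatives may be taken under the integral sign (Section~\ref{sec:technical}). Throughout we abbreviate
\[
L:=x+sy,\qquad Q:=1+2ts+s^2.
\]

\begin{lemma}[Flux identity]\label{lem:flux}
For $x,y\in\mathbb R$ and $t\ge0$,
\[
(tx-y)\,\partial_xH+(x-ty)\,\partial_yH=|x|^q-|y|^q.
\]
\end{lemma}

\begin{proof}
We have $(tx-y)+s(x-ty)=(t+s)L-yQ$, while $\partial_sL=y$ and $\partial_sQ=2(t+s)$. Hence the left-hand side equals
\[
\int_0^\infty q|L|^{q-2}L\,\frac{(t+s)L-yQ}{Q^{q/2+1}}\,ds
=-\int_0^\infty\partial_s\left(\frac{|L|^q}{Q^{q/2}}\right)ds
=|x|^q-|y|^q.\qedhere
\]
\end{proof}

We split the integral in \eqref{eq:difference} at $r=\kappa$, where $t=1$.

\subsection{The case $0<r<\kappa$}

Here $t>1$. We first observe that
\begin{equation}\label{eq:positive}
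u>v>0\qquad\text{on }(0,\kappa).
\end{equation}
This holds for small $r$ by \eqref{eq:size}. As long as it holds, \eqref{eq:system} gives
\[
(u-v)'=(t-1)(u+v)>0,\qquad(uv)'=u^2-v^2>0.
\]
So neither $u-v$ nor $uv$ can reach zero in $(0,\kappa)$, and \eqref{eq:positive} follows. (A similar comparison appears in \cite[Section~2]{CS}.)

On this interval we hold the last argument of $H$ at $1$. Let
\[
G(x,y):=H(x,y,1),\qquad U(r):=G(u(r),v(r)).
\]
Write \eqref{eq:system} as $u'=(u-v)+(t-1)u$ and $v'=(u-v)-(t-1)v$. Lemma~\ref{lem:flux} with third argument $1$ then gives
\begin{equation}\label{eq:Uprime}
U'=u^q-v^q+(t-1)\bigl(u\,\partial_xG(u,v)-v\,\partial_yG(u,v)\bigr).
\end{equation}
The next lemma controls the last term.

\begin{lemma}\label{lem:inner}
If $x>y>0$, then
\[
x\,\partial_xG-y\,\partial_yG\le\frac{q+2}6\,(x^q-y^q).
\]
\end{lemma}

\begin{proof}
The substitution $\eta=s/(1+s)$ in \eqref{eq:H} gives
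\[
G(x,y)=\int_0^1\bigl((1-\eta)x+\eta y\bigr)^q\,d\eta
=\frac{x^{q+1}-y^{q+1}}{(q+1)(x-y)}.
\]
By homogeneity we may take $x=e^\xi$ and $y=e^{-\xi}$ with $\xi>0$. The claim becomes
\[
\frac d{d\xi}\,\frac{\sinh((q+1)\xi)}{(q+1)\sinh\xi}\le\frac{q+2}3\sinh(q\xi).
\]
After multiplication by $(q+1)\sinh^2\xi$, it reads $E(\xi)\ge0$, where
\[
\begin{aligned}
E(\xi):={}&\frac{(q+1)(q+2)}3\sinh(q\xi)\sinh^2\xi\\
&-\bigl[(q+1)\cosh((q+1)\xi)\sinh\xi-\sinh((q+1)\xi)\cosh\xi\bigr].
\end{aligned}
\]
The bracket has derivative $q(q+2)\sinh((q+1)\xi)\sinh\xi$. Expanding $\sinh(q\xi+\xi)$ by the addition formula, we find
\[
E'(\xi)=\frac{q^2-4}3\,\sinh\xi\,\cosh\xi\,\cosh(q\xi)\,\bigl(q\tanh\xi-\tanh(q\xi)\bigr).
\]
This is nonnegative, because $q>2$ and $\tanh$ is concave on $[0,\infty)$. Since $E(0)=0$, the lemma follows.
\end{proof}

By \eqref{eq:gamma} and Bernoulli's inequality, $1+\frac{q+2}6(t-1)<1+\gamma(t-1)\le t^\gamma$ for $t>1$. Thus \eqref{eq:positive}, \eqref{eq:Uprime} and Lemma~\ref{lem:inner} give
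\[
U'<t^\gamma(u^q-v^q)\qquad\text{on }(0,\kappa).
\]
As $r\to0^+$, both $u$ and $v$ tend to zero, and so does $U$. Integrating,
\begin{equation}\label{eq:inner}
\int_0^\kappa t^\gamma\bigl(|u|^q-|v|^q\bigr)\,dr>H(u(\kappa),v(\kappa),1).
\end{equation}

\subsection{The case $r>\kappa$}

Now $0<t<1$, and we let the last argument of $H$ vary. Put
\[
V(r):=t^\gamma H(u(r),v(r),t).
\]
Since $t'=-t/r$, the system \eqref{eq:system} and Lemma~\ref{lem:flux} give
\begin{equation}\label{eq:Vprime}
V'=t^\gamma\bigl(|u|^q-|v|^q\bigr)-\frac{t^\gamma}r\bigl(\gamma H+t\,\partial_tH\bigr),
\end{equation}
where $H$ and $\partial_tH$ are evaluated at $(u,v,t)$. We need the last bracket to be nonnegative.

\begin{lemma}\label{lem:outer}
Let $x,y\in\mathbb R$ and $0<t<1$. Then
\[
-t\,\partial_tH\le\frac{q+2}4H,
\qquad\text{and}\qquad
-t\,\partial_tH\le\frac{q+2}6H\quad\text{if }q\le16.
\]
\end{lemma}

\begin{proof}
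With $w:=|L/\sqrt Q|^q$ and $m:=2ts/Q$,
\begin{equation}\label{eq:mean}
H=\int_0^\infty w\,\frac{ds}Q,
\qquad
-t\,\partial_tH=\frac{q+2}2\int_0^\infty mw\,\frac{ds}Q.
\end{equation}
Since $2ts\le1+s^2$, we have $m\le1/2$. This proves the first inequality.

For the second, write $t=\cos\beta$ with $0<\beta<\pi/2$, and substitute
\[
s=\frac{\sin\eta}{\sin(\beta-\eta)},\qquad0<\eta<\beta.
\]
Then $\sqrt Q=\sin\beta/\sin(\beta-\eta)$ and $ds/Q=d\eta/\sin\beta$. Moreover $w=|z|^q$ and $m=t\psi/(1-t^2)$, where
\[
z(\eta):=\frac{x\sin(\beta-\eta)+y\sin\eta}{\sin\beta},
\qquad
\psi(\eta):=2\sin\eta\,\sin(\beta-\eta)=\cos(2\eta-\beta)-t.
\]
By \eqref{eq:mean}, we must show that $\int_0^\beta(1-3m)w\,d\eta\ge0$.

Let primes denote derivatives in $\eta$. Since $q>2$ and $z''=-z$, the function $w$ is $C^2$ and
\[
w''=q(q-1)|z|^{q-2}(z')^2-qw\ge-qw.
\]
The operator $d^2/d\eta^2+16$ annihilates the second term of
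\[
\psi^2=\Bigl(\frac12+t^2\Bigr)+\frac12\cos(4\eta-2\beta)-2t\cos(2\eta-\beta),
\]
and therefore
\[
(\psi^2)''+16\psi^2=8+16t^2-24t(\psi+t)=8(1-t^2)(1-3m).
\]
Both $\psi^2$ and $(\psi^2)'$ vanish at $0$ and at $\beta$. Two integrations by parts now yield, for $q\le16$,
\[
8(1-t^2)\int_0^\beta(1-3m)w\,d\eta
=\int_0^\beta\psi^2\,(w''+16w)\,d\eta
\ge(16-q)\int_0^\beta\psi^2w\,d\eta\ge0.\qedhere
\]
\end{proof}

Use the second inequality of Lemma~\ref{lem:outer} if $q\le6$, and the first if $q>6$. In both cases \eqref{eq:gamma} gives $\gamma H+t\,\partial_tH\ge0$. We integrate \eqref{eq:Vprime} and use $V\ge0$ to obtain, for every $R>\kappa$,
\begin{equation}\label{eq:outer}
\int_\kappa^Rt^\gamma\bigl(|u|^q-|v|^q\bigr)\,dr
\ge V(R)-V(\kappa)\ge-H(u(\kappa),v(\kappa),1).
\end{equation}

\subsection{Completion of the proof}

Let $R\to\infty$ in \eqref{eq:outer} and add \eqref{eq:inner}. The terms at $r=\kappa$ cancel, so the integral in \eqref{eq:difference} is strictly positive. As $k\ge0$ was arbitrary, this proves \eqref{eq:ordering}.

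In particular $\lambda_k<\lambda_0$ for $k\ge1$. Since $\sum_ka_k=\|f\|_2^2$, inequality \eqref{eq:modal} gives \eqref{eq:vega} with constant $(2\pi)^{d/2}\lambda_0^{1/2}$. The inequality is strict if $a_k>0$ for some $k\ge1$, and it is an equality if $f$ is constant. Theorem~\ref{thm:main} is proved.\qed

\begin{remark}\label{rem:flux}
The formula for $H$ has a simple meaning. If $t=\cos\beta\in(0,1)$ is held constant in \eqref{eq:system}, then $u$ is a sinusoid and $v(r)=u(r-\tau)$ with $\tau=\beta/\sin\beta$. An obvious primitive of $|u|^q-|v|^q$ is then $\int_{r-\tau}^r|u|^q$, and the substitution in Lemma~\ref{lem:outer} shows that this primitive is $H(u,v,t)$. At $t=0$, the function $H$ differs from the flux $|x|^q\Phi_q(y/x)$ of \cite[Section~3.1]{Xu} by a constant multiple of $(x^2+y^2)^{q/2}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:stability}}\label{sec:stability}

The deduction follows \cite[Section~4]{Xu}. By \eqref{eq:modal} and Theorem~\ref{thm:main},
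\[
C_{d,q}^2\|f\|_2^2-\|\widehat{f\sigma}\|_{L^q_{\mathrm{rad}}L^2_{\mathrm{ang}}}^2
\ge(2\pi)^d\sum_{k\ge1}(\lambda_0-\lambda_k)a_k
\ge(2\pi)^d(\lambda_0-\lambda_1)\|f-P_0f\|_2^2.
\]
The second inequality is an equality exactly when $a_k=0$ for all $k\ge2$. In that case the first is Minkowski's inequality for $a_0\phi_0+a_1\phi_1$ in $L^{q/2}(r^{d-1}dr)$, with $q/2>1$. By \eqref{eq:size}, $\phi_0$ and $\phi_1$ are not proportional, so equality holds if and only if $a_0a_1=0$.\qed

\section{Technical details}\label{sec:technical}

\subsection{Convergence of the moments}
By \eqref{eq:size}, the integrand of $I_{\nu,k}(q)$ is $O(r^{qk+d-1})$ at the origin and $O(r^{-\gamma})$ at infinity. Since $\gamma>1$, every moment is finite and the integral in \eqref{eq:difference} converges absolutely.

\subsection{Differentiation of $H$}
For $t\ge0$ we have $Q\ge1+s^2$. Hence the integrand of \eqref{eq:H} and its first derivatives in $x,y,t$ are continuous and $O((1+s)^{-2})$, uniformly on bounded subsets of $\mathbb R^2\times[0,\infty)$. Dominated convergence shows that $H$ is $C^1$ there and may be differentiated under the integral sign.

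\begin{thebibliography}{COS}

\bibitem[COS]{COS}
E. Carneiro, D. Oliveira e Silva and M. Sousa,
\emph{Sharp mixed norm spherical restriction},
Adv. Math. \textbf{341} (2019), 583--608.

\bibitem[CS]{CS}
V. Ciccone and M. Sousa,
\emph{Global and local maximizers for some Fourier extension estimates on the sphere},
arXiv:2312.07309.

\bibitem[FO]{FOS}
D. Foschi and D. Oliveira e Silva,
\emph{Some recent progress on sharp Fourier restriction theory},
Anal. Math. \textbf{43} (2017), 241--265.

\bibitem[SW]{SW}
E. M. Stein and G. Weiss,
\emph{Introduction to Fourier Analysis on Euclidean Spaces},
Princeton University Press, 1971.

\bibitem[Sz]{Szego}
G. Szeg\H{o},
\emph{Orthogonal Polynomials},
4th ed., American Mathematical Society, 1975.

\bibitem[Ve]{Vega}
L. Vega,
\emph{Restriction theorems and the Schr\"odinger multiplier on the torus},
in Partial Differential Equations with Minimal Smoothness and Applications, IMA Vol. Math. Appl. 42, Springer, 1992, 199--211.

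\bibitem[Wa]{Watson}
G. N. Watson,
\emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge University Press, 1944.

\bibitem[Xu]{Xu}
Z. Xu,
\emph{Sharp radial--angular mixed norm Fourier extension and global stability on spheres},
arXiv:2610.19648 (2026).

\end{thebibliography}

\end{document}
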